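\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Hamiltonization of the Chaplygin Sphere by Linearization of its Reduced Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\se}{\mathfrak{se}}
\newcommand{\Xnh}{X_{\textup{nh}}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the reduced affine almost Poisson bracket of the Chaplygin sphere satisfies the Jacobi identity once it is multiplied by the conformal factor of Borisov and Mamaev. An algebraic substitution, valid on the whole reduced space, turns the rescaled bracket into the Lie-Poisson bracket of the Euclidean group. To verify this it is enough to evaluate three kinds of brackets in a frame adapted to the vertical direction.
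\end{abstract}

\section{Introduction and Outline}

A nonholonomic system can be described by a bracket of functions for which the Jacobi identity fails. In some examples the identity is restored by factoring out the symmetries and rescaling time, a process known as \emph{Hamiltonization}. Borisov and Mamaev \cite{BM01} discovered that this happens for the Chaplygin sphere. Garc\'ia-Naranjo \cite{GN}, developing an idea from \cite{EKMR}, obtained their bracket by reducing an \emph{affine} almost Poisson bracket and multiplying the result by a positive function $\mu$. The main theorem of \cite{GN} asserts the Jacobi identity for this product. Its proof is described there as a long calculation and is omitted.

Several proofs are available. Borisov and Mamaev \cite{BM05} perform Routh reduction in Euler angles, apply an extension of Chaplygin's reducing multiplier theorem, and return to the original variables. Hochgerner and Garc\'ia-Naranjo \cite{HGN} reduce in two stages to $T^*S^2$, for each value of the vertical angular momentum, and show that the reduced two-form is conformally symplectic. Bolsinov, Borisov and Mamaev \cite{BBM} obtain the Jacobi identity for a family of brackets by direct computation. An interpretation in terms of twisted Poisson structures is given in \cite{BGN}.

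In this paper we prove the theorem by showing that the rescaled bracket is \emph{linear} in the variables
\begin{equation}
\label{E:substitution}
L=\mu\,(\I+mr^2E)\,\omega, \qquad \Gamma=\gamma/\mu .
\end{equation}
Here $\I$, $m$, $r$ are the inertia tensor, mass and radius of the sphere, $E$ is the identity matrix, and $\omega$, $\gamma$ are the angular velocity and the vertical unit vector in the body frame. The linear bracket is that of $\se(3)^*$, so the Jacobi identity needs no verification. We use no angular coordinates, no invariant measure and no further reduction to level sets. The one complicated coefficient of the bracket is never differentiated, nor even written out in terms of the momenta.

Relations between this problem and $\se(3)^*$ have been found before. The closest antecedent of (\ref{E:substitution}) is a substitution of the same shape for the Veselova problem \cite[equation (16)]{BM05}. It is applied there on the zero level of the area integral, after Hamiltonization has been established by the reducing multiplier. (The two problems are linked by a correspondence due to Fedorov, see \cite[section 5.1]{Jov}.) For the Chaplygin sphere with zero vertical angular momentum, a rescaling of the momenta already linearizes the bracket \cite{BM05,Ts}. For arbitrary values, Tsiganov gives an explicit linearization that is singular at two points of the sphere $\|\gamma\|=1$, see \cite[section 2.1]{Ts}. The existence of a global linearization is proved in \cite{BBM} by solving a differential equation on the sphere, with a result that involves elliptic integrals. Both of these last maps keep $\gamma$ fixed. Our contribution is to show that (\ref{E:substitution}), which moves $\gamma$ to an ellipsoid, works on all levels at once, and that a few lines suffice to check it.

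The paper is organized as follows. Section \ref{S:Background} contains the definitions. In section \ref{S:Reduced} we derive the reduced bracket from them, so that no result of \cite{GN} is assumed. The theorem is proved in section \ref{S:Hamiltonization}, and section \ref{S:Final} has two comments on the argument.

\section{Background}
\label{S:Background}

\subsection*{The Chaplygin Sphere Problem}

A sphere with its center of mass at its geometric center rolls without slipping on a horizontal plane. Its inertia tensor $\I$ is an arbitrary symmetric positive definite matrix. A configuration is a point $(g;x,y)$ of $Q=SO(3)\times\R^2$. Identifying $\mathfrak{so}(3)$ with $(\R^3,\times)$, we regard $\lambda=g^{-1}dg$ and $\rho=dg\,g^{-1}$ as $\R^3$-valued one-forms, so that $\rho=g\lambda$. With $\gamma=g^{-1}e_3$ we have
\begin{equation}
\label{E:structure}
d\lambda(X,Y)=-\lambda(X)\times\lambda(Y),\qquad
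d\rho(X,Y)=\rho(X)\times\rho(Y),\qquad
d\gamma=\gamma\times\lambda .
\end{equation}
The angular velocity is $\omega=\lambda(\dot g)$ in the body frame and $\omega^s=g\omega$ in the space frame. The Lagrangian is $\frac12\I\omega\cdot\omega+\frac m2(\dot x^2+\dot y^2)$, and the constraints are
\begin{equation}
\label{E:constraints}
dx=r\rho_2,\qquad dy=-r\rho_1 .
\end{equation}
The Legendre transform maps the admissible velocities onto a submanifold $\M\subset T^*Q$ parametrized by $(g;x,y;\omega)$. The canonical one-form pulls back to $\M$ as
\begin{equation*}
\Theta=\I\omega\cdot\lambda+mr(\omega_2^s\,dx-\omega_1^s\,dy).
\end{equation*}

Put
\begin{equation}
\label{E:K}
A=\I+mr^2E,\qquad s=mr^2\,\omega\cdot\gamma,\qquad K=A\omega-s\gamma .
\end{equation}
The vector $K$ is the angular momentum about the contact point. Its vertical component is
\begin{equation}
\label{E:k}
k=K\cdot\gamma=\I\omega\cdot\gamma .
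\end{equation}
The energy is $\Ham=\frac12K\cdot\omega=\frac12\I\omega\cdot\omega+\frac12mr^2\|\gamma\times\omega\|^2$. In particular, for each $\gamma$ the linear map $\omega\mapsto K$ is positive definite, hence invertible. The group $SE(2)$ of rigid motions of the plane acts on $\M$, and its orbits are the level sets of $(K,\gamma)$. Thus the reduced space is
\begin{equation*}
\Red=\M/SE(2)=\{(K,\gamma)\in\R^3\times\R^3:\|\gamma\|=1\}.
\end{equation*}

\subsection*{The Affine Almost Poisson Bracket}

Let $\C\subset T\M$ be the rank six distribution defined by (\ref{E:constraints}). The affine term of \cite{GN} is, on $\M$, the two-form
\begin{equation*}
\Omega_0(X,Y)=-mr^2\,\omega\cdot(\lambda(X)\times\lambda(Y)).
\end{equation*}
By (\ref{E:structure}) it equals $-mr^2\,\omega^s\cdot d\rho$. Let $\tilde\Omega_\C$ be the restriction of $-d\Theta+\Omega_0$ to $\C$. It is non-degenerate, as formula (\ref{E:form}) below shows. For $f\in C^\infty(\M)$ let $X_f$ be the section of $\C$ determined by the first of the equations
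\begin{equation}
\label{E:definition}
\mathbf{i}_{X_f}\tilde\Omega_\C=df|_\C,\qquad \{f_1,f_2\}_\M=df_1(X_{f_2}).
\end{equation}
The second defines the \emph{affine bracket}. In \cite{GN}, $X_f$ is introduced by projecting an almost Hamiltonian vector field of $T^*Q$ onto $\C$ along the skew-orthogonal complement of $\C$. This gives the same field, since the discarded component pairs to zero with $\C$.

The Lagrange-D'Alembert principle says that the motion is given by the section $\Xnh$ of $\C$ for which $-\mathbf{i}_{\Xnh}d\Theta$ and $d\Ham$ agree on $\C$, see \cite{BS}. Since $\lambda(\Xnh)=\omega$, we have $\mathbf{i}_{\Xnh}\Omega_0=0$. Hence $\Xnh=X_\Ham$, and the equations of motion are
\begin{equation}
\label{E:motion}
df/dt=\{f,\Ham\}_\M .
\end{equation}

\subsection*{The Lie-Poisson Bracket of the Euclidean Group}

For a vector-valued function $V$ and a constant vector $u$, write $V_u=V\cdot u$. The Lie-Poisson bracket on $\se(3)^*=\{(M,n)\in\R^3\times\R^3\}$ is given by
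\begin{equation*}
\{M_u,M_v\}=-M\cdot(u\times v),\qquad \{M_u,n_v\}=-n\cdot(u\times v),\qquad \{n_u,n_v\}=0 .
\end{equation*}
It satisfies the Jacobi identity and has the Casimir functions $n\cdot n$ and $M\cdot n$, see \cite{MR}.

Let $B$ be a symmetric positive definite matrix and $T=B^{1/2}$. Introduce the linear coordinates $L=(\det T)\,T^{-1}M$ and $\Gamma=T^{-1}n$. Since $T^{-1}u\times T^{-1}v=(\det T)^{-1}T(u\times v)$, the same bracket now reads
\begin{equation}
\label{E:linear}
\begin{gathered}
\{L_u,L_v\}_B=-BL\cdot(u\times v),\qquad \{L_u,\Gamma_v\}_B=-B\Gamma\cdot(u\times v),\\
\{\Gamma_u,\Gamma_v\}_B=0,
\end{gathered}
\end{equation}
and $\Gamma\cdot B\Gamma$ and $L\cdot B\Gamma$ are Casimir functions. In particular, $\{\cdot,\cdot\}_B$ restricts to a Poisson bracket on the hypersurface
\begin{equation*}
\N=\{(L,\Gamma):\Gamma\cdot B\Gamma=1\}.
\end{equation*}

\section{The Reduced Affine Bracket}
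\label{S:Reduced}

We identify functions on $\Red$ with invariant functions on $\M$. For such a function $F$, we write $F_K$ and $F_\gamma$ for the partial gradients of any extension to $\R^6$. The following formula is the vector form of the one found in \cite{GN}.

\begin{proposition}
\label{P:bracket}
The affine bracket descends to $\Red$, where it is given by
\begin{equation}
\label{E:bracket}
\{F,G\}_\Red=-(K-s\gamma)\cdot(F_K\times G_K)-\gamma\cdot(F_K\times G_\gamma+F_\gamma\times G_K).
\end{equation}
The function $k$ is a Casimir function of this bracket.
\end{proposition}

\begin{proof}
By (\ref{E:constraints}), on $\C$ we have
\begin{equation*}
-d\Theta=-d(\I\omega\cdot\lambda)-mr^2(d\omega^s_1\wedge\rho_1+d\omega^s_2\wedge\rho_2).
\end{equation*}
Add $\Omega_0=-mr^2\,\omega^s\cdot d\rho$. Since $K\cdot\lambda=\I\omega\cdot\lambda+mr^2(\omega_1^s\rho_1+\omega_2^s\rho_2)$, the product rule gives $\tilde\Omega_\C=-d(K\cdot\lambda)-s\,d\rho_3$ (compare the truncated form of \cite{HGN}). A vector $X\in\C$ is specified by the components $a=\lambda(X)$ and $b=dK(X)$, which are arbitrary. In these components, by (\ref{E:structure}),
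\begin{equation}
\label{E:form}
\tilde\Omega_\C\big((a,b),(a',b')\big)=a\cdot b'-b\cdot a'+(K-s\gamma)\cdot(a\times a').
\end{equation}
Comparing with $dG(a',b')=G_K\cdot b'+G_\gamma\cdot(\gamma\times a')$, we find $\lambda(X_G)=G_K$ and
\begin{equation}
\label{E:field}
dK(X_G)=(K-s\gamma)\times G_K+\gamma\times G_\gamma,\qquad d\gamma(X_G)=\gamma\times G_K .
\end{equation}
Thus $dF(X_G)$ is the right hand side of (\ref{E:bracket}), which is a function on $\Red$. For $G=k$ we have $G_K=\gamma$ and $G_\gamma=K$, and both expressions in (\ref{E:field}) vanish.
\end{proof}

\section{Hamiltonization of the Reduced Bracket}
\label{S:Hamiltonization}

From now on let
\begin{equation*}
B=\I A^{-1}=E-mr^2A^{-1},\qquad \mu=\sqrt{\gamma\cdot B\gamma}=\sqrt{1-mr^2\,\gamma\cdot A^{-1}\gamma}.
\end{equation*}
The matrix $B$ is symmetric and positive definite, and $\mu>0$ is the conformal factor of \cite{BM01,GN}. The substitution (\ref{E:substitution}) is the map
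\begin{equation*}
\Phi:\Red\to\N,\qquad L=\mu A\omega=\mu(K+s\gamma),\qquad \Gamma=\gamma/\mu .
\end{equation*}
It is a diffeomorphism, with inverse given by
\begin{equation}
\label{E:inverse}
\gamma=\Gamma/\|\Gamma\|,\qquad \omega=\|\Gamma\|\,A^{-1}L .
\end{equation}

\begin{theorem}
\label{T:main}
The diffeomorphism $\Phi$ carries $\mu\{\cdot,\cdot\}_\Red$ to the Lie-Poisson bracket $\{\cdot,\cdot\}_B$ on $\N$. In particular, $\mu\{\cdot,\cdot\}_\Red$ satisfies the Jacobi identity on all of $\Red$.
\end{theorem}

\begin{proof}
Identify $\Red$ with $\N$ by $\Phi$. By (\ref{E:k}) we have $L\cdot B\Gamma=\I\omega\cdot\gamma=k$, so $k$ is a Casimir function of both brackets.

Fix a point of $\Red$ and choose constant orthonormal vectors $u,v$ such that $u\times v=\gamma$ at that point. All that follows is evaluated there. Let $w,w'\in\{u,v\}$. Since $w\cdot\gamma=0$ and $d\mu=B\Gamma\cdot d\gamma$, we have
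\begin{equation}
\label{E:differentials}
d\Gamma_w=\mu^{-1}w\cdot d\gamma,\qquad
dL_w=\mu w\cdot dK+(\mu s\,w+K_w\,B\Gamma)\cdot d\gamma .
\end{equation}
These four covectors and $dk=\gamma\cdot dK+K\cdot d\gamma$ form a basis of the cotangent space. It therefore suffices to compare the two brackets on $\Gamma_u,\Gamma_v,L_u,L_v$. We substitute (\ref{E:differentials}) into (\ref{E:bracket}).

First, $\{\Gamma_u,\Gamma_v\}_\Red=0$. Second, $w\times w'$ is a multiple of $\gamma$ and $B\Gamma\cdot\gamma=\mu$, so
\begin{equation*}
\mu\{L_w,\Gamma_{w'}\}_\Red=-\mu\,\gamma\cdot(w\times w')=-B\Gamma\cdot(w\times w').
\end{equation*}
Third, using $\mu^2=B\gamma\cdot\gamma$ and $K=K_uu+K_vv+k\gamma$,
\begin{align*}
\{L_u,L_v\}_\Red
&=-\mu^2(k-s)-2\mu^2s-K_v\,\gamma\cdot(u\times B\gamma)-K_u\,\gamma\cdot(B\gamma\times v)\\
&=-B\gamma\cdot\big((k+s)\gamma+K_vv+K_uu\big)=-B\gamma\cdot(K+s\gamma),
\end{align*}
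so $\mu\{L_u,L_v\}_\Red=-B\gamma\cdot L=-BL\cdot(u\times v)$. All three results agree with (\ref{E:linear}), and the point was arbitrary.
\end{proof}

\begin{corollary}
In the time $\tau$ defined by $dt=\mu\,d\tau$, the reduced equations of the Chaplygin sphere are the Hamiltonian equations $dF/d\tau=\mu\{F,\Ham\}_\Red=\{F,\Ham\}_B$, with
\begin{equation*}
\Ham=\tfrac12\|\Gamma\|^2\,(L\cdot A^{-1}L)-\tfrac12mr^2\,(\Gamma\cdot A^{-1}L)^2 .
\end{equation*}
The vertical angular momentum is the Casimir function $L\cdot B\Gamma$.
\end{corollary}

\begin{proof}
Multiply (\ref{E:motion}) by $\mu$ and apply theorem \ref{T:main}. The formula for the energy follows by substituting (\ref{E:inverse}) into $2\Ham=A\omega\cdot\omega-mr^2(\omega\cdot\gamma)^2$.
\end{proof}

\section{Final Remarks}
\label{S:Final}

A direct verification of the Jacobi identity is laborious because of the derivatives of $s$, which is a rational function of $(K,\gamma)$. They are absent from the proof of theorem \ref{T:main} because $ds$ enters $dL_w$ with the factor $w\cdot\gamma$. This factor vanishes for the two horizontal components of $L$, and the Casimir function takes the place of the vertical one.

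The same frame also displays the complementary result of \cite{GN}, that no conformal factor exists if the affine term is left out. We follow the argument given there. Omitting $\Omega_0$ adds $mr^2\omega$ to $K-s\gamma$ in (\ref{E:form}) and (\ref{E:field}). The resulting fields $X_G$ are then all annihilated by $\alpha=dk+mr^2\,\omega\cdot d\gamma$. At a point where $u,v,\gamma$ is a positively oriented orthonormal frame,
\begin{equation*}
d\alpha(X_{\gamma_u},X_{K_u})=mr^2\,v\cdot\frac{\partial\omega}{\partial K}\,v>0,
\end{equation*}
so $\alpha$ does not annihilate $[X_{\gamma_u},X_{K_u}]$. The characteristic distribution on $\Red$ is therefore not involutive, and no positive multiple of that bracket is Poisson.

\end{document}
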